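\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\title[Cubic fivefolds containing a plane]{Cubic fivefolds containing a plane and the integral Hodge conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

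\begin{abstract}
A general plane in a general cubic fivefold $X$ determines a resolved $31$-nodal sextic double solid $Y$, together with a Brauer class $\beta$ on it. Modulo torsion, the middle cohomology lattices of $X$ and $Y$ are Hodge isometric up to sign. If an odd multiple of this isometry were algebraic, then $X$ would have a decomposition of the diagonal. We prove that for a very general pair exactly the even multiples are algebraic. In particular, the integral Hodge conjecture fails on $X\times Y$, even modulo torsion. We also show that $\beta$ cannot be split off from the rest of $H^3(Y,\ZZ)$ in the Chow motive of $Y$. Both results come from writing $\beta$ as a combination of eight vanishing cycles.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subset\PP^{n+1}$ be a smooth complex cubic hypersurface. For $n=4$, much is now known about its rationality. The very general cubic fourfold is irrational \cite{KKPY}, and a rational one has the integral transcendental lattice of a K3 surface \cite{Guere}. The converse fails \cite{OpenAI}. For cubic fourfolds containing a plane, rationality is closely tied to the Clifford invariant studied by Auel, Bernardara, Bolognesi and V\'arilly-Alvarado \cite{ABBV}; see \cite{Singh}.

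Stable rationality is less well understood. Very general hypersurfaces of degree at least four have no decomposition of the diagonal, so they are not stably rational \cite{BBPZ,Hotchkiss}. The same is true of very general cubic threefolds \cite{EGFS}, although special smooth cubics of every dimension $n\geq3$ are stably rational \cite{TZ}. To our knowledge, the question is open for very general cubics of dimension $n\geq4$. \emph{This paper does not settle it.} We decide a narrower question in dimension five, which we now describe.

By work of Voisin \cite{Voisin:CH0}, a cubic fivefold has a decomposition of the diagonal as soon as the intersection form on $H^5(X,\ZZ)$ is an integral combination of forms pulled back from threefolds by algebraic correspondences. Twice the form is always obtained in this way, so one odd multiple suffices. There is a natural candidate. A general cubic fivefold contains a two-dimensional family of planes \cite{Collino}. Projection from a general such plane $\Pi$ gives a quadric surface bundle over $\PP^3$, whose discriminant is a sextic surface with $31$ nodes. Let $Y$ be the double cover of $\PP^3$ branched along this sextic, with its nodes blown up. The even Clifford algebra defines the \emph{Clifford invariant} $\beta\in\Br(Y)=H^3(Y,\ZZ)_{\tors}$.

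For a cubic fourfold, the same construction gives a K3 surface, and the lattices on the two sides differ by index two \cite[\S1]{Voisin:Torelli}. For a fivefold the lattices agree. Our main result is that the Clifford invariant nevertheless prevents the identification from being algebraic. Good planes are defined in \S\ref{sec:clifford}.

\begin{thmintro}\label{thm:main}
Let $X$ be a smooth cubic fivefold containing a good plane $\Pi$.
\begin{enumerate}
\item[(a)] The lines in the quadric bundle induce an isomorphism of integral Hodge structures
$$
\varphi:H^5(X,\ZZ)(1)\longrightarrow H^3(Y,\ZZ)/\tors
$$
which changes the sign of the intersection form. The map $2\varphi$ is induced by a cycle in $\CH^4(X\times Y)$.
\item[(b)] If $(X,\Pi)$ is very general, then no odd multiple of $\varphi$ is induced by a cycle in $\CH^4(X\times Y)$.
\end{enumerate}
\end{thmintro}

Part (a) follows by standard methods, and the content of the theorem is part (b). By Poincar\'e duality, $\varphi$ is given by an integral Hodge class in the K\"unneth component $H^5(X,\ZZ)\otimes H^3(Y,\ZZ)$. Adding a torsion class does not change the induced map modulo torsion. Thus we obtain the following.

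\begin{corintro}\label{cor:IHC}
For very general $(X,\Pi)$, the integral Hodge conjecture fails in $H^8(X\times Y,\ZZ)/\tors$.
\end{corintro}

The same argument applies to self-correspondences of $Y$.

\begin{thmintro}\label{thm:motive}
Let $(X,\Pi)$ be very general. If $\Gamma\in\CH^3(Y\times Y)$ acts on $H^3(Y,\ZZ)/\tors$ as multiplication by an integer $m$, then $\Gamma_*\beta=m\beta$. In particular, the integral Chow motive of $Y$ has no decomposition $M_1\oplus M_2$ with $H^3(M_1,\ZZ)$ torsion free and $H^3(M_2,\ZZ)$ finite.
\end{thmintro}

The use of a quadric bundle to produce torsion in the cohomology of a double solid goes back to Artin and Mumford \cite{AM}. The earlier work closest to ours is that of Benoist and Ottem \cite{BO}, and its extension by Colliot-Th\'el\`ene \cite{CT}, who uses a method of Gabber. They obtain nonalgebraic torsion classes on a product by degenerating one factor. Here the class has infinite order, both factors degenerate, and the contradiction comes from comparing different degenerations. Relations among the vanishing cycles of a nodal cubic are also central, in a different way, to the work of Engel, de Gaay Fortman and Schreieder \cite{EGFS}.

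The paper is organized as follows. In \S\ref{sec:clifford} we fix notation and show that $\beta$ is nontrivial. In \S\ref{sec:isometry} we prove Theorem~\ref{thm:main}(a). In \S\ref{sec:criterion} we show that algebraic correspondences preserve vanishing cycles integrally, with no torsion error term. In \S\ref{sec:example} we degenerate to a cubic containing a three-space disjoint from $\Pi$, and deduce Theorems~\ref{thm:main}(b) and~\ref{thm:motive}.

\section{The Clifford invariant of a cubic fivefold}\label{sec:clifford}

In this section we construct $Y$ and $\beta$. We refer to \cite{Kuznetsov} for the geometry of lines in families of quadric surfaces.

Choose coordinates $x_0,x_1,x_2,y_0,\dots,y_3$ on $\PP^6$ with $\Pi=\{y=0\}$. Let $\Aff$ be the affine space of cubic forms vanishing on $\Pi$. Each $f\in\Aff$ determines a symmetric matrix $M$ by
$$
f=x^tA(y)x+2b(y)^tx+c(y),\qquad
M=\begin{pmatrix}A&b\\ b^t&c\end{pmatrix},
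$$
where the entries of $A$, $b$ and $c$ have degrees $1$, $2$ and $3$. If $X=\{f=0\}$ is smooth along $\Pi$, its blow-up along $\Pi$ is the quadric surface bundle $\pi:\wt X\to\PP^3$ with Gram matrix $M$.

We call $\Pi$ \emph{good} if $X$ is smooth and $M$ is transverse to every rank stratum in the space of symmetric matrices. The space of possible entries of $M$ has no base points, so this defines a dense open set $U\subset\Aff$. The words \emph{very general} refer to a point of $U$.

For $f\in U$, the corank of $M$ is everywhere at most two. By \cite{HT}, it equals two at $4(c_1c_2-c_3)=31$ points, where the $c_i$ are the elementary symmetric functions of $(\frac12,\frac12,\frac12,\frac32)$. The sextic $\{\det M=0\}$ has nodes at these points and is smooth elsewhere. Let $Y$ be the blow-up of the double solid $\{w^2=\det M\}$ at its nodes. Its exceptional divisor $E$ is a disjoint union of $31$ smooth quadric surfaces. Put $Y^\circ=Y\smallsetminus E$. Since $H^1(E,\ZZ)=0$, there is an exact sequence
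\begin{equation}\label{eq:loc}
0\to H^3(Y,\ZZ)\to H^3(Y^\circ,\ZZ)\to H^2(E,\ZZ)(-1),
\end{equation}
whose last term is torsion free and of weight four. Nodes are rational singularities, so $H^i(Y,\ko_Y)=0$ for $i>0$. The components of $E$ have independent classes, so also $H^1(Y^\circ,\ZZ)=0$.

The lines in the fibres of $\pi$ of corank at most one form a smooth conic bundle $p:P\to Y^\circ$. Its Brauer class is that of the even Clifford algebra. The residue of this class lies in $H^1(E,\ZZ/2)=0$, so it extends to a class
$$
\beta\in\Br(Y)=H^3(Y,\ZZ)_{\tors},\qquad 2\beta=0 .
$$
The restriction of $\beta$ to $Y^\circ$ is the Euler class of the oriented $2$-sphere bundle $p$.

\begin{prop}\label{prop:nontrivial}
If $\Pi$ is good, then $\beta\neq0$.
\end{prop}

\begin{proof}
Suppose that $\beta=0$. Then the generic fibre of $\pi$ is isotropic over its discriminant extension, hence isotropic \cite[Ch.~2, \S14]{Scharlau}. The closure of a rational section gives a class in $H^4(\wt X,\ZZ)$ of degree one on the fibres.

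Let $h$ be the hyperplane class of $X$, and let $\epsilon$ be the class of the exceptional divisor of $\wt X$. By the Lefschetz theorem and the blow-up formula, $H^4(\wt X,\ZZ)$ has basis $h^2,h\epsilon,\epsilon^2$. Both $h$ and $\epsilon$ restrict to the hyperplane class of a fibre. So every class has even degree on the fibres, a contradiction.
\end{proof}

\begin{lemma}\label{lem:betti}
If $\Pi$ is good, then $b_3(Y)=42=b_5(X)$.
\end{lemma}

\begin{proof}
Let $B\subset\PP^3$ be the complement of the $31$ points, and put $\wt X^\circ=\pi^{-1}(B)$. Write the direct image of $\QQ$ under the double cover $Y^\circ\to B$ as $\QQ\oplus\mathcal L$. Over $B$, the classes $1,h,h^2$ split off three constant summands of $R\pi_*\QQ$. The complement has a single cohomology sheaf, given by the difference of the two rulings. Hence
$$
R\pi_*\QQ=\QQ\oplus\QQ[-2]\oplus\QQ[-4]\oplus\mathcal L[-2].
$$
The complement of $\wt X^\circ$ has codimension three, so $b_4(\wt X^\circ)=b_4(\wt X)=3$. The constant summands already contribute three dimensions, and therefore $H^2(B,\mathcal L)=0$. Thus $b_2(Y^\circ)=1$ and $b_2(Y)=32$.

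A smooth sextic double solid has Euler characteristic $-100$. At each node, a Milnor fibre of Euler characteristic $0$ is replaced by a quadric surface. So $\chi(Y)=-100+4\cdot31=24$, and $b_3(Y)=2+64-24=42$. The value of $b_5(X)$ is classical.
\end{proof}

\section{The Hodge isometry}\label{sec:isometry}

In this section $\Pi$ is any good plane. The universal line over $P$ induces a morphism of mixed Hodge structures $\Phi:H^5(X,\ZZ)(1)\to H^3(P,\ZZ)$. The Gysin sequence
$$
H^0(Y^\circ,\ZZ)\xrightarrow{\ \beta\ }H^3(Y^\circ,\ZZ)\xrightarrow{\ p^*\ }H^3(P,\ZZ)\to H^1(Y^\circ,\ZZ)=0
$$
shows that $\Phi(a)=p^*u$ for a class $u$, unique modulo $\beta$. By strictness, $u$ has weight three. Hence $u\in H^3(Y,\ZZ)$ by \eqref{eq:loc}. We define $\varphi(a)$ to be the class of $u$ modulo torsion. This is a morphism of Hodge structures, and it commutes with parallel transport in $U$.

The following calculation is modelled on that of Beauville and Donagi \cite{BD}.

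\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Choose a smooth projective compactification $\ol P$ of $P$, with simple normal crossing boundary, which maps to the relative variety of lines of $\pi$ and on which $p$ extends to $\ol p:\ol P\to Y$. Let $q:L\to\ol P$ be the universal line and $g:L\to X$ the evaluation map. Two lines pass through a point of a smooth quadric surface, so $g$ has degree two. Put $\ol\Phi=q_*g^*$. We work with rational coefficients.

Let $\xi=g^*h$, and let $l$ be the Pl\"ucker class on $\ol P$. Then $\xi^2=l\xi-c_2$ for a class $c_2$ on $\ol P$. For $a\in H^5(X,\QQ)$, write $g^*a=\xi\,\ol\Phi(a)+v$ with $v\in H^5(\ol P,\QQ)$. Since $H^7(X,\QQ)=0$, we have $\xi\cdot g^*a=0$, which forces $v=-l\,\ol\Phi(a)$. As $q_*(\xi-l)^2=-l$, we obtain
\begin{equation}\label{eq:pairing}
2\pair{a,a'}=-\int_{\ol P}l\cdot\ol\Phi(a)\cdot\ol\Phi(a').
\end{equation}

The class $r(a)=\ol\Phi(a)-\ol p^{\,*}\varphi(a)$ vanishes on $P$. By \cite[Cor.~8.2.8]{Deligne}, it is a sum of Gysin images of classes on the boundary components. Each boundary component maps into $E$, and $H^3(E,\QQ)=0$. It also maps into the variety of lines on a union of two planes, hence into a copy of $\PP^2$. So both $\ol p^{\,*}\varphi(a')$ and $\ol\Phi(a')$ restrict to zero on it, and both have zero product with $r(a)$. It follows that
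$$
\ol\Phi(a)\cdot\ol\Phi(a')=\ol p^{\,*}\bigl(\varphi(a)\cdot\varphi(a')\bigr).
$$
The class $l$ has degree two on the fibres of $p$, so \eqref{eq:pairing} gives
\begin{equation}\label{eq:isometry}
\pair{\varphi(a),\varphi(a')}=-\pair{a,a'}.
\end{equation}
Both lattices are unimodular, and they have the same rank by Lemma~\ref{lem:betti}. Hence $\varphi$ is an isomorphism.

Finally, push the divisor class $q^*l$ forward from $L$ to $X\times Y$. The resulting cycle sends $a$ to
$$
\ol p_*\bigl(l\cdot\ol\Phi(a)\bigr)=2\varphi(a)+\ol p_*\bigl(l\cdot r(a)\bigr).
$$
The last term vanishes on $Y^\circ$, so it is zero by \eqref{eq:loc}.
\end{proof}

\section{Algebraic correspondences and vanishing cycles}\label{sec:criterion}

In this section we give a necessary condition for an integral class to be algebraic. We use Poincar\'e duality to regard vanishing cycles as cohomology classes. The first lemma is standard.

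\begin{lemma}\label{lem:spread}
Let $\mathcal W\to U$ be a smooth projective family. For very general $f\in U$, every algebraic class in $H^*(\mathcal W_f,\ZZ)$ remains algebraic under parallel transport along any path in $U$.
\end{lemma}

\begin{proof}
Cycles in the fibres are parametrized by countably many irreducible varieties $H$, each projective over $U$. Namely, we take the components of the fibre powers of the relative Hilbert scheme, together with a choice of integer coefficients. Choose $f$ outside the images of those $H$ which do not dominate $U$.

The cycle class lifts $H\to U$ to a holomorphic map from $H$ to a connected component $U'$ of the covering space attached to the local system of integral cohomology. This lift is proper. If $H$ dominates $U$, its image is a closed analytic subset of $U'$ of full dimension, hence is all of $U'$.
\end{proof}

By a \emph{nodal degeneration} we mean a projective family over a disc $\Delta$, with smooth total space, which is smooth over the punctured disc $\Delta^*$ and whose central fibre has one node and no other singularity.

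\begin{prop}\label{prop:criterion}
Let $\cZ\to\Delta$ and $\cY\to\Delta$ be nodal degenerations of relative dimensions $n$ and $3$, where $n\geq3$ is odd. Fix $t\neq0$, and let $\delta\in H^n(Z_t,\ZZ)$ and $\delta'\in H^3(Y_t,\ZZ)$ be the vanishing cycles. Let $\gamma\in H^{n+3}(Z_t\times Y_t,\ZZ)$ be a class whose parallel transports along all paths in $\Delta^*$ are algebraic. Then
$$
\gamma_*\delta\in\ZZ\,\delta'\subset H^3(Y_t,\ZZ).
$$
\end{prop}

\begin{proof}
The dimensions are odd, so monodromy fixes $\delta$ and $\delta'$. We may therefore replace $\gamma$ by any of its transports, and we may shrink $\Delta$.

We first spread out the cycle. As in Lemma~\ref{lem:spread}, cycles in the fibres of $\cZ\times_\Delta\cY$ are parametrized by countably many irreducible analytic spaces, each proper over $\Delta$. By hypothesis, one of them surjects onto $\Delta$ and parametrizes, over $\Delta^*$, cycles whose classes are transports of $\gamma$. Choose a holomorphic arc in it which meets the central fibre without being contained in it. After reparametrizing the arc, we obtain a base change $t=s^{2r}$ and an analytic cycle $\Gamma$ on the base change of $\cZ\times_\Delta\cY$. For small $s\neq0$, the class of $\Gamma_s$ is a transport of $\gamma$.

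Next we resolve the first factor. The base change of $\cZ$ has one singular point, with equation
$$
z_0^2+\dots+z_n^2=s^{2r}.
$$
Blowing up this point replaces $r$ by $r-1$. After $r$ blow-ups we obtain a manifold $\cZ'$, and the last exceptional divisor is a smooth quadric $Q$ of dimension $n$. In the chart $z=s^ru$, the manifold $\cZ'$ has equation $\sum u_i^2=1$, and $Q$ is given by $s=0$. The vanishing sphere in the fibre over $s$ is the locus $u\in\RR^{n+1}$. Letting $s$ tend to zero moves this sphere into $Q$. Since $n$ is odd, $H_n(Q,\ZZ)=0$. Hence the vanishing sphere is zero in $H_n(\cZ',\ZZ)$.

On the second factor we remove the node. Let $\cY^{\mathrm{sm}}\subset\cY$ be its complement. This is smooth over $\Delta$, so
$$
W=\cZ'\times_\Delta\cY^{\mathrm{sm}}
$$
is a complex manifold. The strict transform of $\Gamma$ therefore has a class in $H^{n+3}(W,\ZZ)$, which restricts to $[\Gamma_s]$ on the fibre over $s\neq0$.

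Let $K_t\subset Y_t$ be the complement of an open Milnor ball around the node. After shrinking $\Delta$, Ehresmann's theorem identifies the union of the $K_t$ with $K\times\Delta$, where $K=K_0$. This gives a continuous map $\cZ'\times K\to W$. So the restriction of $[\Gamma_s]$ to $Z_t\times K$ extends to $\cZ'\times K$. Up to sign, the restriction of $[\Gamma_s]_*\delta$ to $K$ is the slant product of this extension with the class of the vanishing sphere in $H_n(\cZ',\ZZ)$. That class is zero, so $[\Gamma_s]_*\delta$ restricts to zero on $K$.

The kernel of $H^3(Y_t,\ZZ)\to H^3(K_t,\ZZ)$ is the image of $H^3(Y_t,K_t;\ZZ)$. By excision and Lefschetz duality, this group is the third homology group of the Milnor fibre, which is generated by the vanishing sphere. So the kernel is $\ZZ\,\delta'$.
\end{proof}

\section{A cubic containing a plane and a three-space}\label{sec:example}

In this section we study the neighbourhood of a cubic $f_0\in\Aff$ with $c=0$ and with $A$ and $b$ general. This cubic contains the three-space $\{x=0\}$, which is disjoint from $\Pi$ and gives a section of the quadric bundle.

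\begin{lemma}\label{lem:local}
There is a polydisc $\mathbb B\subset\Aff$ centred at $f_0$, with coordinates that include functions $t_1,\dots,t_8$, such that the following hold.
\begin{enumerate}
\item[(a)] The varieties $X_f$ and $Y_f$ form projective families over $\mathbb B$, and $U\cap\mathbb B=\{t_1\cdots t_8\neq0\}$.
\item[(b)] Each family is smooth over $\mathbb B$ outside eight disjoint Milnor balls. In the $k$th ball it has equation $\sum z_i^2=t_k$. The balls in $Y_f$ are disjoint from the exceptional divisor $E_f$, which is smooth over $\mathbb B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conormal space to a rank stratum at a symmetric matrix $M$ is $\mathrm{Sym}^2(\ker M)$. The hyperplane $\{c=0\}$ has conormal vector $e_4^2$, where $e_4$ is the last basis vector. So this hyperplane is transverse to all the strata at its points with $b\neq0$. By generic smoothness, the matrix of $f_0$ is transverse to all the strata away from the locus $\{b=0\}\subset\PP^3$. That locus consists of eight reduced points $p_1,\dots,p_8$, and $A$ is invertible at each of them. Four general conics have no common point, so $X_{f_0}$ is smooth along $\Pi$.

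For $f$ near $f_0$, smoothness along $\Pi$ persists, and so does transversality outside small balls around the $p_k$. Wherever $M$ is transverse, the quadric bundle is smooth. Indeed, a singular point would give a vector $v\in\ker M$ with $v^t\,dM\,v=0$. The points of corank two form a finite \'etale cover of the parameter space. Blowing them up simultaneously gives the family $Y_f$.

Near $p_k$, put $\psi=c-b^tA^{-1}b$. Then
$$
f=(x+A^{-1}b)^tA\,(x+A^{-1}b)+\psi,\qquad \det M=\psi\cdot\det A .
$$
The entries of $b$ are local coordinates at $p_k$, so for $f=f_0$ the function $\psi$ has a nondegenerate critical point there. For nearby $f$ it has a unique nearby critical point. Let $-t_k(f)$ be the critical value. The Morse lemma with parameters gives the equations in (b). It also shows that $M$ is transverse near $p_k$ exactly when $t_k\neq0$.

The derivative of $t_k$ at $f_0$ in the direction of a cubic form $c$ is $-c(p_k)$. A complete intersection of three quadrics in $\PP^3$ has Hilbert function $1,4,7,8,8,\dots$, so it imposes independent conditions on cubics. Hence $t_1,\dots,t_8$ are part of a coordinate system.
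\end{proof}

Fix $f\in U\cap\mathbb B$, and write $X=X_f$ and $Y=Y_f$. Let $\delta_k\in H^5(X,\ZZ)$ and $\delta_k'\in H^3(Y,\ZZ)$ be the vanishing cycles in the $k$th balls. Varying $t_k$ while keeping the other coordinates fixed gives nodal degenerations of $X$ and $Y$ with these vanishing cycles.

\begin{lemma}\label{lem:match}
Each $\delta_k'$ has infinite order. With suitable orientations, $\varphi(\delta_k)=\delta_k'$ modulo torsion.
\end{lemma}

\begin{proof}
The vanishing cycles of a cubic fivefold are conjugate up to sign and span $H^5(X,\QQ)$, so $\delta_k\neq0$. Since $\varphi$ commutes with monodromy, the Picard--Lefschetz formula gives
$$
\pair{a,\delta_k}\,\varphi(\delta_k)=\pm\pair{\varphi(a),\delta_k'}\,\delta_k'
$$
for all $a\in H^5(X,\QQ)$. The left side is nonzero for some $a$. Hence $\delta_k'=\lambda\varphi(\delta_k)$ in $H^3(Y,\QQ)$ for some $\lambda\in\QQ^\times$. Substituting this and using \eqref{eq:isometry} gives $\lambda^2=\pm1$, so $\lambda=\pm1$.
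\end{proof}

The key point is a relation among vanishing cycles which holds exactly on $X$, but only up to $\beta$ on $Y$.

\begin{prop}\label{prop:relation}
There are integers $n_1,\dots,n_8$ such that
$$
\sum n_k\delta_k=0\ \text{ in }H^5(X,\ZZ),\qquad
\sum n_k\delta_k'=\beta\ \text{ in }H^3(Y,\ZZ).
$$
\end{prop}

\begin{proof}
For $f'\in\mathbb B$, let $K_{f'}\subset Y_{f'}$ be the complement of the eight open Milnor balls. By Lemma~\ref{lem:local} and Ehresmann's theorem, the pairs $(K_{f'},E_{f'})$ form a topologically trivial family, provided $\mathbb B$ is small enough. The conic bundle of lines is defined over the union of the sets $K_{f'}\smallsetminus E_{f'}$. So its Euler class is constant in this family.

For $f'=f_0$, the point $e_4$ lies on every fibre of the quadric bundle. Taking the line of each ruling through $e_4$ gives a rational section of the conic bundle. Over the smooth locus of $Y_{f_0}\smallsetminus E_{f_0}$, the closure of this section is a divisor of degree one on the fibres. By the Gysin sequence, the Euler class vanishes there. Hence $\beta$ restricts to zero on $K_f\smallsetminus E_f$.

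Since $H^1(E_f,\ZZ)=0$, the map $H^3(K_f,\ZZ)\to H^3(K_f\smallsetminus E_f,\ZZ)$ is injective. So $\beta$ restricts to zero on $K_f$. As at the end of the proof of Proposition~\ref{prop:criterion}, the kernel of $H^3(Y,\ZZ)\to H^3(K_f,\ZZ)$ is generated by the $\delta_k'$. This gives the second relation.

By Lemma~\ref{lem:match}, $\varphi(\sum n_k\delta_k)$ is the class of $\beta$ modulo torsion, which is zero. The first relation follows because $\varphi$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Suppose that $m\varphi$ is induced by an algebraic class at a very general point of $U$. Transport this class to a class $\gamma$ at the point $f$ fixed above. By Lemma~\ref{lem:spread}, $\gamma$ and all of its transports are algebraic. Proposition~\ref{prop:criterion}, applied to each of the eight nodal degenerations, gives integers $m_k$ with
$$
\gamma_*\delta_k=m_k\delta_k'\quad\text{in }H^3(Y,\ZZ).
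$$
Modulo torsion we have $\gamma_*=m\varphi$, so $m_k=m$ for all $k$ by Lemma~\ref{lem:match}. Proposition~\ref{prop:relation} now yields
$$
0=\gamma_*\Bigl(\sum n_k\delta_k\Bigr)=m\sum n_k\delta_k'=m\beta .
$$
By Proposition~\ref{prop:nontrivial}, the class $\beta$ has order two. Hence $m$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:motive}]
The class $\beta$ is invariant under parallel transport. As above, transport $[\Gamma]$ to a class $\gamma$ at $f$. Apply Proposition~\ref{prop:criterion} with $\cZ=\cY$. Since $\delta_k'$ has infinite order, we get $\gamma_*\delta_k'=m\delta_k'$ for every $k$. By Proposition~\ref{prop:relation}, $\gamma_*\beta=m\beta$.

Given a decomposition as in the statement, the projector onto $M_2$ would act as zero on $H^3(Y,\ZZ)/\tors$ and would fix $\beta$. This is impossible because $\beta\neq0$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main}(b) remains true if $Y$ is replaced by a smooth projective threefold mapping onto it with odd degree, and $\varphi$ by its pull-back. This follows by pushing cycles forward to $X\times Y$. The argument says nothing about threefolds unrelated to $Y$, so it does not show that $X$ has no decomposition of the diagonal.
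\end{remark}

\end{document}
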